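# Mutation Paths and Cluster $\mathcal X$-Adjacency at All Multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the flows generated by the Sklyanin bracket on $\mathrm{Gr}(4,n)$, we prove that cluster adjacency and integrability constrain symbol entries that are not neighbors. We deduce that the one- and two-loop MHV amplitudes of planar $\mathcal N=4$ supersymmetric Yang-Mills theory satisfy a stronger condition than cluster adjacency at every multiplicity: their symbols are sums of words that follow paths of mutations. This puts the BDS-like normalized amplitudes in a form that is adjacent in cluster $\mathcal X$-coordinates, with one spectator twistor used at $n=6,10,14,18$. We also disprove the conjecture of Golden and McLeod that every cluster adjacent symbol has such a form. It fails in weight four for every $n\ge7$ and in weight five for $n=6$.

## 1 Introduction

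The singularities of many amplitudes in planar $\mathcal N=4$ supersymmetric Yang-Mills (sYM) theory are described by the $\mathrm{Gr}(4,n)$ cluster algebra [1]. Cluster adjacency [2] asserts that neighboring letters of their symbols are $\mathcal A$-coordinates from a common cluster. Golden, McLeod, Spradlin and Volovich [3] proposed testing this with the Sklyanin bracket, and found that it holds for one- and two-loop MHV amplitudes at all $n$. The validity of the test was later proved by Cao [4]. Adjacency has since been studied for Yangian invariants [5], for one-loop amplitudes in dimensional regularization [6], and for two-loop NMHV amplitudes [7], in each case in terms of $\mathcal A$-coordinates.

A more restrictive condition asks that a symbol be written in $\mathcal X$-coordinates, with neighboring letters again drawn from a common cluster. Golden and McLeod [8] conjectured that every projectively invariant $\mathcal A$-adjacent symbol can be written in this way, and [3] posed the problem of doing so for the MHV amplitudes. The difficulty is that $\mathcal X$-coordinates are multiplicatively dependent, so the question concerns whole words and cannot be decided one pair of letters at a time.

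In this paper we introduce *mutation adjacency*. It requires each word to follow a path of clusters, with a mutation allowed only at a letter equal to the $\mathcal X$-coordinate of that mutation. We prove that the one- and two-loop MHV amplitudes have this property for all $n$, and we derive their $\mathcal X$-adjacent form from it. The only facts about the amplitudes needed for mutation adjacency are their first entries, their last entries, and the $\mathcal A$-adjacency found in [3].

The main tool is a rule, valid in every weight, for the letter that separates two incompatible letters. This rule was observed in six- and seven-particle function spaces in [9, 10], and in related alphabets in [11]. We prove it for all $n$. We then show that the conjecture of [8] is false, so the $\mathcal X$-adjacency of the amplitudes is not a formal consequence of their $\mathcal A$-adjacency.

Section 2 collects facts about cluster algebras and uses the Sklyanin bracket to characterize mutation pairs. Section 3 proves our general results on symbols, and section 4 applies them to MHV amplitudes. Section 5 gives the counterexamples. An appendix treats a normalization problem that arises for even $n$.

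## 2 Cluster Algebras and the Sklyanin Flow

### 2.1 Cluster Coordinates

Let $R$ be the homogeneous coordinate ring of $\mathrm{Gr}(4,n)$, $n\ge6$, with the frozen coordinates inverted. Two $\mathcal A$-coordinates are *compatible* if some cluster contains both. We write $N(a)$ for the set of $\mathcal A$-coordinates compatible with $a$, including $a$ and the frozen ones.

Mutating a cluster at $c$ replaces $c$ by $c'$, where
$$cc'=M_++M_- . \tag{2.1}$$
We call $(c,c')$ a *mutation pair*. The $\mathcal X$-coordinate of the mutation is $x=M_+/M_-$, and its *support* $\operatorname{supp}x$ is the set of $\mathcal A$-coordinates appearing in it. As in [3], we do not distinguish $x$ from $1/x$.

We use the following known results.

- **(F1)** $R$ has unique factorization, and the mutable $\mathcal A$-coordinates are pairwise non-associate primes [12, 13].
- **(F2)** Every $\mathcal A$-coordinate is a Laurent polynomial in any cluster, with non-negative integer coefficients [14].
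- **(F3)** Any set of pairwise compatible $\mathcal A$-coordinates lies in a cluster. The clusters containing a given set are connected by mutations that leave the set untouched [15].
- **(F4)** Two Plücker coordinates are compatible exactly when they are weakly separated, and every three-term Plücker relation is of the form (2.1) [12, 16].

We also need a divisibility property. Let $Q$ be a Laurent polynomial in the members of a cluster other than $c$. Then
$$Q|_{c=0}=0\quad\Longrightarrow\quad M_++M_-\ \text{ divides }\ Q . \tag{2.2}$$
Indeed, $Q/c=Qc'/(M_++M_-)$ becomes an element of $R$ after multiplication by a monomial in those members. It must therefore be a Laurent polynomial in the mutated cluster.

**Lemma 1.** *Let $x$ be the $\mathcal X$-coordinate of a mutation $c\to c'$. Every cluster containing $\operatorname{supp}x$ contains $c$ or $c'$, and mutation at that vertex exchanges them with $\mathcal X$-coordinate $x$. In particular, an $\mathcal A$-coordinate other than $c,c'$ that is compatible with all of $\operatorname{supp}x$ is compatible with both $c$ and $c'$.*

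*Proof.* By (F3), all these clusters are reached without mutating $\operatorname{supp}x$. The vertex of $c$ is joined only to $\operatorname{supp}x$. Hence mutations at the other vertices do not change its arrows, and mutation at the vertex itself reverses them. ∎

### 2.2 The Sklyanin Flow

The Sklyanin bracket, in the gauge of [3], is a Poisson bracket on $R$. Within any cluster $\{\log a_i,\log a_j\}$ is constant, and $\{\log a_i,\log x_j\}=\delta_{ij}$ up to an overall sign convention [17]. Conversely, two $\mathcal A$-coordinates whose logarithms have constant bracket are compatible [4].

For an $\mathcal A$-coordinate $a$, consider the derivation
$$H_a=\{\log a,\,\cdot\,\}.$$
It acts diagonally on the Laurent monomials of any cluster containing $a$. Every nonzero $f\in R$ is therefore a finite sum of eigenvectors with distinct eigenvalues, in a unique way. We call these the *components* of $f$, and their eigenvalues its *charges*. The *width* $\delta_a(f)$ is the largest charge minus the smallest. It has four properties.

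- **(W1)** $\delta_a(fg)=\delta_a(f)+\delta_a(g)$.
- **(W2)** In a sum of products of $\mathcal A$-coordinates, every charge of every summand is a charge of the sum.
- **(W3)** For an $\mathcal A$-coordinate $c$, we have $\delta_a(c)=0$ if and only if $c\in N(a)$. If $(a,c)$ is a mutation pair, then $\delta_a(c)=1$.
- **(W4)** If a Laurent monomial $\prod e^{k_e}$ in $\mathcal A$-coordinates is an eigenvector of $H_a$, then every $e$ with $k_e\ne0$ lies in $N(a)$.

Property (W1) is immediate, (W2) follows from (F2), and (W3) follows from [4] and (2.1).

For (W4), note that $\sum k_eH_a(e)/e$ is constant. By (F1), each mutable $e\neq a$ in the sum divides $H_a(e)$ in $R[a^{-1}]$. Expand in a cluster containing $a$. Only monomials of $e$ occur in $H_a(e)$, so comparing Newton polytopes shows that the quotient is a constant. Now (W3) applies.

### 2.3 Recognizing Mutation Pairs

**Lemma 2.** *Let $a$ and $c$ be incompatible, and set $S=N(a)\cap N(c)$.*

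*(i) Suppose that a nonconstant Laurent monomial $m$ in elements of $S$ is constant on the hypersurface $c=0$. Then $(a,c)$ is a mutation pair, and $m$ is a rational power of the $\mathcal X$-coordinate of the mutation.*

*(ii) If $(a,c)$ is a mutation pair, its $\mathcal X$-coordinate $x_{ac}$ depends only on the pair. Every element of $S$ is compatible with every element of $\operatorname{supp}x_{ac}$.*

The first sentence of (ii) is known [18].

*Proof.* Take $b\in S$ and let $g=\{\log b,\log m\}$. Then $g=F/P$, where $F\in R$ and $P$ is a monomial in $S$. Both $H_a\log b$ and $H_a\log m$ are constants, so the Jacobi identity gives $H_ag=0$. Hence $F$ is zero or an eigenvector of $H_a$.

Since $b$ is compatible with $c$, the vector field $H_b$ is tangent to $c=0$. As $m$ is constant there, $g$ vanishes on $c=0$, and so $c$ divides $F$. If $F$ were nonzero, (W1) would give $\delta_a(c)=0$, contradicting (W3). Thus $H_bm=0$. By (W4),
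$$\text{every factor of } m \text{ is compatible with every } b\in S. \tag{2.3}$$

In particular, (F3) provides a cluster containing $c$ and all factors of $m$. Let $x$ be its $\mathcal X$-coordinate at $c$, and let $\kappa$ be the value of $m$ on $c=0$. By (2.2), $1+x$ divides $m-\kappa$. The Newton polytopes of these two binomials must then be parallel segments, so $m$ is a rational power of $x$. Now $a$ is compatible with $\operatorname{supp}x$ but not with $c$, and Lemma 1 gives $a=c'$. This proves (i).

The $\mathcal X$-coordinate of any mutation exchanging $a$ and $c$ is a monomial in $S$ that equals $-1$ on $c=0$. So (2.3) applies to it, which gives the second sentence of (ii). It also shows that the supports of two such $\mathcal X$-coordinates lie in one cluster together with $c$. By Lemma 1 they coincide. ∎

## 3 Adjacency Beyond Neighboring Entries

### 3.1 Three Notions of Adjacency

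Let $L$ be the rational vector space with the $\mathcal A$-coordinates as a basis, and let $L_t$ be the span of a cluster $t$. We identify a Laurent monomial $m$ with its vector of exponents $m(b)$. A *symbol* of weight $w$ is a tensor
$$T=\sum T^{a_1\cdots a_w}\,a_1\otimes\cdots\otimes a_w\in L^{\otimes w}$$
that is integrable. This means that replacing any two consecutive entries by $d\log a_i\wedge d\log a_{i+1}$ gives zero. A symbol is *projectively invariant* if it lies in $V^{\otimes w}$, where $V\subset L$ is the subspace of degree zero in every twistor.

We consider three conditions on $T$.

1. $T$ is *$\mathcal A$-adjacent* if consecutive $\mathcal A$-coordinates in each of its terms are compatible.
2. $T$ is *$\mathcal X$-adjacent* if it is a linear combination of words in $\mathcal X$-coordinates in which consecutive letters are $\mathcal X$-coordinates of a common cluster.
3. $T$ is *mutation adjacent* if it is a linear combination of path words, defined as follows.

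> A word $\ell_1\otimes\cdots\otimes\ell_w$ with $\ell_i\in L$ is a **path word** if there are clusters $t_1,\dots,t_{w-1}$ with $\ell_i,\ell_{i+1}\in L_{t_i}$ such that, for each $1<i<w$, either $t_i=t_{i-1}$, or $t_i$ is obtained from $t_{i-1}$ by one mutation whose $\mathcal X$-coordinate is $\ell_i$.

Each of the last two conditions implies the first. They are related to each other by the next statement.

**Proposition 3.** *Let $T$ be projectively invariant and mutation adjacent. If $n$ is odd, then $T$ is $\mathcal X$-adjacent. If $n$ is even, then $T$ is $\mathcal X$-adjacent as a symbol on $\mathrm{Gr}(4,n+1)$ that does not depend on $Z_{n+1}$.*

*Proof.* The degrees of the frozen coordinates form a circulant matrix with polynomial $1+z+z^2+z^3$, which is invertible for odd $n$. So there is a projection $q:L\to V$ along the frozen coordinates. It fixes $T$ and every $\mathcal X$-coordinate, and it maps $L_t$ into $L_t\cap V$.

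The space $L_t\cap V$ has dimension $3n-15$. It is therefore spanned by the $\mathcal X$-coordinates of $t$, which are independent because $\{\log a_i,\log x_j\}=\delta_{ij}$. Apply $q$ to every letter of every path word, and expand each letter at which no mutation occurs in the $\mathcal X$-coordinates of its cluster. The result is $\mathcal X$-adjacent.

For even $n$, recall that the standard initial cluster of $\mathrm{Gr}(4,n)$ is obtained from that of $\mathrm{Gr}(4,n+1)$ by freezing three vertices and deleting four. Every sequence of mutations therefore lifts with the same $\mathcal X$-coordinates. Path words remain path words, and the odd case applies. ∎

We use integrability through its residues. If $\sum U^{bc}\,b\otimes c$ is integrable and $c$ is mutable, the residue of the corresponding two-form along $c=0$ must vanish. Thus
$$\sum_b\,(U^{bc}-U^{cb})\,b\ \in\ \mathcal Z_c , \tag{3.1}$$
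where $\mathcal Z_c\subset L$ is the span of the monomials that are constant on $c=0$.

When $n$ is a multiple of four, the amplitudes of [3] also contain letters $\langle i\,i{+}1\,I_\infty\rangle$, which are treated as frozen. At a generic point of $c=0$ these are distinct irreducible functions of the infinity twistor $I_\infty$. They therefore never occur in $\mathcal Z_c$, and the two theorems below hold with these letters included.

### 3.2 The Triplet Rule

> **Theorem 4.** Let $T$ be an $\mathcal A$-adjacent symbol of any weight, and let $a,c$ be incompatible. Fix all entries of $T$ except one, with $a$ immediately to its left and $c$ immediately to its right. Then the remaining entry is a multiple of $x_{ac}$ if $(a,c)$ is a mutation pair, and is zero otherwise.

*Proof.* The entry is $m=\sum_bT^{\cdots abc\cdots}\,b$, and it involves only $N(a)\cap N(c)$. Adjacency gives $T^{\cdots acb\cdots}=0$ for all $b$. Hence (3.1), applied to the two slots following $a$, shows that $m\in\mathcal Z_c$. Now use Lemma 2. ∎

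It follows that every $\mathcal A$-adjacent symbol of weight at most three is mutation adjacent. Each of its terms either lies in one cluster or belongs to a path word $a\otimes x_{ac}\otimes c$.

### 3.3 Weight Four

> **Theorem 5.** Let $T$ be an $\mathcal A$-adjacent symbol of weight four. Suppose that $\delta_a(d)\le1$ and $\delta_d(a)\le1$ whenever a term of $T$ has first entry $a$ and last entry $d$. Then $T$ is mutation adjacent.

*Proof.* Fix $a$ and $d$, and let $U^{bc}=T^{abcd}$. We decompose $a\otimes U\otimes d$ into path words. Set
$$S=N(a)\cap N(d),\qquad B=N(a)\setminus S,\qquad C=N(d)\setminus S .$$
The rows of $U$ are labeled by $S\cup B$ and its columns by $S\cup C$. By Theorem 4, a nonzero row $b\in B$ is a multiple of $\eta_b=x_{bd}$, and a nonzero column $c\in C$ is a multiple of $\xi_c=x_{ac}$.

Call column $c$ *simple* if $\operatorname{supp}\xi_c$ contains exactly one element of $B$. Call row $b$ simple if $\operatorname{supp}\eta_b$ contains exactly one element of $C$.

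**Step 1.** *Suppose $U^{bc}\ne0$ with $b\in B$ and $c\in C$. If row $b$ or column $c$ is simple, then both are, and some cluster contains $\operatorname{supp}\xi_c\cup\operatorname{supp}\eta_b$.*

We have $b\in\operatorname{supp}\xi_c$ and $c\in\operatorname{supp}\eta_b$. Suppose that column $c$ is simple. The elements of $\operatorname{supp}\xi_c$ other than $b$ are then compatible with both $b$ and $d$. By Lemma 2(ii) they are compatible with $\operatorname{supp}\eta_b$, as is $b$ itself. So the required cluster exists.

By Lemma 1, mutating this cluster at $c$ produces $a$. Its other members are therefore compatible with $a$, and row $b$ is simple. The case of a simple row is symmetric.

**Step 2.** *Every row and column that meets the $B\times C$ block in a nonzero entry is simple.*

Suppose that $U^{bc}\neq0$ is an entry of this block whose row and column are not simple. By Step 1, the same holds for every nonzero entry of the block in that row or column.

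Write $ac=M_++M_-$. Each $b'\in B\cap\operatorname{supp}\xi_c$ has $U^{b'c}\ne0$, so it is a mutation partner of $d$ and $\delta_d(b')=1$. On the other hand, (W1) and (W2) give
$$\delta_d(M_\pm)\le\delta_d(ac)=\delta_d(a)\le1 .$$
Hence each of $M_\pm$ contains exactly one element of $B$, to the first power. In particular $\delta_d(a)=1$, so $a$ and $d$ are incompatible. The same reasoning applies to the rows, and we obtain
$$ac=bP_1+b'P_2,\qquad bd=cP_3+c'P_4,\qquad b'd=cP_5+c''P_6 .$$
Here the $P_i$ are monomials in $S$, and $c',c''\in C\setminus\{c\}$. Therefore
$$c\,ad=\big(cP_1P_3+c'P_1P_4\big)+\big(cP_2P_5+c''P_2P_6\big). \tag{3.2}$$

All four terms are eigenvectors of $H_d$, and the two charges inside each pair of parentheses differ by one. Since the total width is one, $ad$ has exactly two components. Each of them, multiplied by $c$, is the sum of one term from each pair of parentheses.

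These components lie in $R$, because they are linear combinations of $ad$ and $H_d(ad)=\{d,a\}$. As $c$ does not divide $c''P_2P_6$, the term $cP_1P_3$ must be paired with $cP_2P_5$. So one component of $ad$ is $P_1P_3+P_2P_5$. It is the component of higher charge exactly when $cP_3$ has higher charge than $c'P_4$.

Now apply the same argument to the entry $U^{bc'}$, which is nonzero because row $b$ is a multiple of $\eta_b$. It shows that the other component is also a sum of two monomials in $S$. Thus
$$ad=Q_1+Q_2+Q_3+Q_4 , \tag{3.3}$$
with each $Q_i$ a monomial in $S$.

For any $e\in S$ we have $\delta_e(ad)=0$. By (W1)–(W3), every factor of every $Q_i$ is compatible with $e$. So all these factors lie in one cluster $t$ together with $a$.

The right side of (3.3) vanishes on $a=0$, so by (2.2) it is divisible by the exchange binomial of $a$ in $t$. By (F1), $d$ is then the mutation partner of $a$ in $t$, and the right side of (3.3) equals that binomial. Setting all members of $t$ to $1$ gives $4=2$, a contradiction.

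**Step 3.** *Removing the rows in $B$ and the columns in $C$.*

For each nonzero entry $U^{bc}$ of the $B\times C$ block, let $t$ be the cluster from Step 1. Then
$$a\otimes\xi_c\otimes\eta_b\otimes d \tag{3.4}$$
is a path word. Its three clusters are the mutation of $t$ at $c$, then $t$, then the mutation of $t$ at $b$. Subtracting a multiple of $\xi_c\otimes\eta_b$ from $U$ removes row $b$ and column $c$. It changes no other row in $B$ or column in $C$. What remains is
$$\sum_{b\in B}k_b\,b\otimes\eta_b+\sum_{c\in C}l_c\,\xi_c\otimes c+U' ,$$
where the $\eta_b$ and $\xi_c$ that occur are supported in $S$, and $U'$ involves only compatible pairs from $S$.

If $k_b\ne0$, then $a$, $b$ and $\operatorname{supp}\eta_b$ lie in one cluster, so $a\otimes b\otimes\eta_b\otimes d$ is a path word. Likewise $a\otimes\xi_c\otimes c\otimes d$ is a path word if $l_c\neq0$. If $a$ and $d$ are compatible, every term of $a\otimes U'\otimes d$ lies in one cluster, and we are done.

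**Step 4.** *The case of incompatible $a$ and $d$.*

Let $x=x_{ad}$ if $(a,d)$ is a mutation pair, and let $x=0\in L$ otherwise. Theorem 4, applied to the last three entries, gives $T^{bacd}=\tau_b\,x(c)$ for some numbers $\tau_b$. Applying (3.1) to the first two entries, we find for each $c\in S$ that
$$\sum_bU^{bc}\,b\ \equiv\ x(c)\sum_b\tau_b\,b\pmod{\mathcal Z_a}.$$

The terms subtracted in Step 3 change the left side by multiples of the $\xi$'s, which lie in $\mathcal Z_a$. Also, if $k_b\ne0$, then $a$ is compatible with $\operatorname{supp}\eta_b$ but not with $d$. Lemma 1 then forces $b=a$ and $\eta_b=x$. Hence there is a vector $\tau'\in L$ such that column $c$ of $U'$ equals $x(c)\,\tau'$ modulo $\mathcal Z_a$, for all $c\in S$.

Contract the second slot of $U'$ with any linear functional that annihilates $x$. The result lies in $\mathcal Z_a\cap\operatorname{span}S$, which equals $\mathbb Q\,x$ by Lemma 2. Therefore
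$$U'\in x\otimes\operatorname{span}S+\operatorname{span}S\otimes x .$$
If $x=0$, then $U'=0$. Otherwise Lemmas 1 and 2(ii) show that
$$a\otimes x\otimes e\otimes d\qquad\text{and}\qquad a\otimes e\otimes x\otimes d$$
are path words for every $e\in S$. ∎

The proof is constructive. It reads off the path words from the rows and columns of $T$.

## 4 Mutation Adjacency of MHV Amplitudes

We use the normalizations of [3]: the BDS-like amplitude $\mathcal E_n$, defined when $4\nmid n$, and the minimally normalized amplitude $\mathcal E_n^{\min}$, defined for all $n$.

We take their $\mathcal A$-adjacency as an input. At two loops, [3] obtained it from a computer check through $n=22$ together with the stabilization of the symbol at much smaller $n$. Our argument adds no further extrapolation in $n$.

> **Theorem 6.** The symbols of the one- and two-loop MHV amplitudes are mutation adjacent for all $n$, in both normalizations. The symbols of $\mathcal E_n^{(1)}$ and $\mathcal E_n^{(2)}$ are $\mathcal X$-adjacent on $\mathrm{Gr}(4,n)$ for all odd $n$ and for all $n\equiv2\pmod4$ with $n\ge22$. For $n=6,10,14,18$ they are $\mathcal X$-adjacent on $\mathrm{Gr}(4,n+1)$.

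When $4\mid n$, the amplitude $\mathcal E_n^{\min}$ depends on the infinity twistor, so it cannot be written in $\mathcal X$-coordinates at all.

### 4.1 One Loop

In weight two, $\mathcal A$-adjacency and mutation adjacency coincide. For use at two loops we record which letters occur. Apart from frozen letters, the first and last entries have the forms
$$a=\langle i\,i{+}1\,j\,j{+}1\rangle,\qquad d=\langle k{-}1\,k\,k{+}1\,l\rangle . \tag{4.1}$$

For $\mathcal E_n^{(1)}$ this is explicit in section 4.1 of [3]. For $\mathcal E_n^{\min,(1)}$ it follows from appendix A of [3]. There, a multi-particle invariant $x^2_{pq}$ in the last entry is preceded in total by
$$\frac{x^2_{p,q-1}}{x^2_{pq}}\cdot\frac{x^2_{p-1,q}}{x^2_{pq}}\cdot\frac{(x^2_{pq})^2}{x^2_{p-1,q}\,x^2_{p,q-1}}=1 ,$$
so it drops out.

### 4.2 Two Loops

In either normalization, the two-loop symbol is that of the remainder function plus half the square of the one-loop amplitude. The first and last entries of the remainder function are also frozen or of the form (4.1) [19], and squaring preserves this property. By Theorem 5, it remains to bound the two widths of the pair (4.1).

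Let $\langle J\rangle$ be a Plücker coordinate whose index set consists of two blocks of consecutive indices. The other indices form two arcs. Consider the affine coordinates
$$y_{jp}=\frac{\langle J\setminus j\cup p\rangle}{\langle J\rangle},\qquad j\in J,\quad p\notin J .$$
By (F4), each is an eigenvector of $H_{\langle J\rangle}$, with some charge $h(j,p)$. Every Plücker coordinate is, up to sign, $\langle J\rangle$ times a minor of the matrix $y$.

The $2\times2$ minor with rows $j,j'$ and columns $p,p'$ gives a Plücker coordinate that is compatible with $\langle J\rangle$ if the chords $jj'$ and $pp'$ do not cross. If they cross, it gives a mutation partner of $\langle J\rangle$. By (W3),
$$h(j,p)-h(j',p)-h(j,p')+h(j',p')=\begin{cases}0&\text{if the chords do not cross,}\\ \pm1&\text{if they cross.}\end{cases}$$

Adding to $h$ a function of $j$ alone, or of $p$ alone, does not affect the width of a polynomial that is homogeneous in each twistor. Modulo such functions we may therefore choose either block and either arc, and take
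$$h(j,p)=\begin{cases}\pm1&\text{if } j \text{ is in the chosen block and } p \text{ is in the chosen arc,}\\ 0&\text{otherwise,}\end{cases} \tag{4.2}$$
with a single overall sign.

For $\langle J\rangle=d$, choose the block $\{l\}$. A minor is at most linear in one row, so $\delta_d(a)\le1$.

For $\langle J\rangle=a$, both blocks have length two, so $k-1,k,k+1$ cannot meet both arcs. Choose an arc that they miss. Only column $l$ can then carry charge, so $\delta_a(d)\le1$.

Theorem 5 now gives mutation adjacency for all $n$. Proposition 3 and appendix A give the statements about $\mathcal X$-adjacency, which completes the proof of Theorem 6.

## 5 $\mathcal A$-Adjacency Does Not Imply $\mathcal X$-Adjacency

> **Theorem 7.** There are projectively invariant $\mathcal A$-adjacent symbols on $\mathrm{Gr}(4,n)$ that are not $\mathcal X$-adjacent. They exist in weight four for every $n\ge7$, and in weight five for $n=6$.

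By Theorem 4 and Proposition 3, the conjecture of [8] does hold through weight three for odd $n$. So weight four is the lowest possible for odd $n\ge 7$, and the hypothesis on widths in Theorem 5 cannot be dropped.

We first find words that no $\mathcal X$-adjacent symbol contains, and then construct symbols that contain them. The weight-four example lives in a $D_4$ subalgebra. Integrable quadruples associated with $D_4$, in which a pair of incompatible letters is separated by two entries, were noticed in a different setting in [11].

### 5.1 Two Forbidden Words

For $n\ge7$, we claim that
$$a\otimes b\otimes c\otimes d=\langle1346\rangle\otimes\langle1345\rangle\otimes\langle3457\rangle\otimes\langle2457\rangle \tag{5.1}$$
has coefficient zero in every $\mathcal X$-adjacent symbol. We use the exchange relations
$$\begin{aligned}
b\,\langle2346\rangle&=\langle1234\rangle\langle3456\rangle+a\,\langle2345\rangle ,\\
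c\,\langle2456\rangle&=\langle2345\rangle\langle4567\rangle+d\,\langle3456\rangle ,\\
a\,c&=b\,\langle3467\rangle+\langle1347\rangle\langle3456\rangle .
\end{aligned}$$

Suppose that (5.1) occurs in the expansion of an $\mathcal X$-adjacent word $x_1\otimes x_2\otimes x_3\otimes x_4$. The cluster shared by $x_1$ and $x_2$ contains $a$ and $b$. By Lemma 1 and the first relation, the only mutable vertex joined to $b$ in this cluster is $a$. Since $b\in\operatorname{supp}x_2$, it follows that $x_2$ is the $\mathcal X$-coordinate at $a$. In the same way, the second relation shows that $x_3$ is the $\mathcal X$-coordinate of a mutation at $d$.

Let $t$ be the cluster shared by $x_2$ and $x_3$. It contains $\operatorname{supp}x_2$ and $c$, and $c$ is incompatible with $a$. So $x_2=x_{ac}$ by Lemma 1, and the third relation shows that $\langle3467\rangle\in t$.

Likewise $x_3=x_{bd}$, so mutating $t$ at $b$ produces $d$. Then $\langle3467\rangle$ is compatible with $d=\langle2457\rangle$. These two are not weakly separated, which proves the claim.

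For $n=6$, write $(ij)$ for the four-bracket that omits $i$ and $j$. Clusters are then triangulations of a hexagon, and the $\mathcal X$-coordinates are the cross-ratios $x_{ijkl}$ formed from the sides of quadrilaterals. We claim that
$$(25)\otimes(15)\otimes(14)\otimes(46)\otimes(36) \tag{5.2}$$
has coefficient zero in every $\mathcal X$-adjacent symbol $T$.

Consider an $\mathcal X$-adjacent word $x_1\otimes\cdots\otimes x_5$ that contributes to $m=T^{(25)(15)\,\cdot\,(46)(36)}\in L$. No side of $x_3$ can cross $(15)$ or $(46)$. So $x_3$ is $x_{1234}$ or $x_{1456}$, and in both cases it has $(14)$ as a side.

Then $x_2$ has $(15)$ as a side and has no side crossing $(14)$ or $(25)$. Similarly, $x_4$ has $(46)$ as a side and has no side crossing $(14)$ or $(36)$. This leaves only
$$x_2=x_{1245}=\frac{(12)(45)}{(24)(15)},\qquad x_4=x_{1346}=\frac{(13)(46)}{(34)(16)} .$$

Rotating the hexagon by three steps gives the same conclusion for words that contribute to $m'=T^{(25)(24)\,\cdot\,(13)(36)}$. Since $(15)$ and $(24)$ have equal exponents in $x_{1245}$, and $(46)$ and $(13)$ have equal exponents in $x_{1346}$, we get
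$$m=m' . \tag{5.3}$$
By Theorem 4, $m$ is a multiple of $x_{1456}$ and $m'$ is a multiple of $x_{1234}$. These are linearly independent in $L$, so $m=0$.

### 5.2 Symbols That Contain Them

Our examples come from the differential equations of Aomoto-Gelfand hypergeometric integrals [20]. We verify the required properties directly.

We work with the first $r$ twistors, where $r=7$ if $n\ge7$ and $r=6$ if $n=6$. Take
$$\alpha=(1,1,1,1,1,1,-6)\qquad\text{or}\qquad\alpha=(1,1,1,1,-2,-2),$$
respectively. In both cases there is a rational combination $f\in L$ of the $r$ cyclic brackets $\langle i\,i{+}1\,i{+}2\,i{+}3\rangle$, with indices mod $r$, that has degree $\alpha_i$ in $Z_i$. For $r=7$ the circulant matrix of section 3.1 is invertible. For $r=6$ the only condition is $\sum(-1)^i\alpha_i=0$.

Introduce Grassmann variables $\theta_1,\dots,\theta_r$, and set $\omega=\sum\alpha_i\theta_i$ and $\partial=\sum\partial/\partial\theta_i$. These operators square to zero, and they anticommute because $\sum\alpha_i=0$. Let $G=\omega\partial$ act on the span of the quartic monomials $|I\rangle$. Let $P_I$ be the projector onto $|I\rangle$, and let $E$ be the image of $G$. Define
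$$M_I=GP_I|_E,\qquad \Omega=\sum_I\langle I\rangle\otimes M_I-f\otimes1,\qquad T=\varphi\big(\Omega^{\otimes w}v\big). \tag{5.4}$$
Here $v\in E$, $\varphi\in E^*$, and the operators in $\Omega^{\otimes w}$ are composed in order.

*Adjacency.* The off-diagonal element $\langle I|G|J\rangle$ equals $\pm\alpha_i$ if $I\setminus J=\{i\}$, and vanishes otherwise. Brackets sharing three indices are weakly separated. The brackets in $f$ are weakly separated from all brackets on these $r$ twistors. So $T$ is $\mathcal A$-adjacent.

*Projective invariance.* Let $N_i=\theta_i\,\partial/\partial\theta_i$. From $[\partial,N_i]=\partial/\partial\theta_i$ we obtain $GN_iG=\alpha_iG$. Thus $\sum_{I\ni i}M_I=\alpha_i$ on $E$, and $\Omega$ has degree zero in every twistor.

*Integrability.* We must show that
$$\Theta=\sum_{I,J}M_IM_J\;d\log\langle I\rangle\wedge d\log\langle J\rangle$$
vanishes. For $K=I\setminus i$ and $H=I\cup j$, put $\Pi_K=\sum_{J\supset K}P_J$ and $\Pi^H=\sum_{J\subset H}P_J$. Let $\alpha_K$ and $\alpha_H$ be the corresponding sums of the $\alpha$'s. Expanding $G=\omega\partial=-\partial\omega$ gives
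$$\Pi_KG|I\rangle=\alpha_K|I\rangle\pm\omega|K\rangle,\qquad \Pi^HG|I\rangle=\alpha_H|I\rangle\pm\alpha_j\,\partial|H\rangle .$$
Since $G\omega=G\partial=0$, we have $G\Pi_KGP_I=\alpha_KGP_I$, and similarly for $\Pi^H$.

The anti-automorphism exchanging $\alpha_i\theta_i$ with $\partial/\partial\theta_i$ fixes $G$ and all the projectors. It therefore gives $P_IG\Pi_KG=\alpha_KP_IG$, and similarly for $\Pi^H$. Hence $M_I$ commutes with $G\Pi_K$ and $G\Pi^H$ on $E$, that is,
$$\sum_{j\notin I}[M_I,M_{I\setminus i\cup j}]=0,\qquad \sum_{i\in I}[M_I,M_{I\setminus i\cup j}]=0 . \tag{5.5}$$

At a generic point of $\langle I\rangle=0$, the matrix $Z_I$ has an adjugate of rank one. So $\langle I\setminus i\cup j\rangle$ factors there as $\pm\rho_i\sigma_j$. By (5.5), the residue of $\Theta$ along $\langle I\rangle=0$ vanishes. Thus $\Theta$ is a polynomial two-form on the space of $4\times r$ matrices. It is also invariant under overall scaling, so it is zero. The scalar term in $\Omega$ does not affect this calculation.

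Finally, let $\langle I_1\rangle\otimes\cdots\otimes\langle I_w\rangle$ be either (5.1) or (5.2). None of its letters occurs in $f$, so its coefficient in $T$ is
$$\varphi\big(G|I_1\rangle\big)\,\langle I_1|G|I_2\rangle\cdots\langle I_{w-1}|G|I_w\rangle\,\langle I_w|v\rangle .$$
Consecutive letters share exactly three indices, so this is nonzero for generic $\varphi$ and $v$. This proves Theorem 7. ∎

For $n\ge8$ there is also a familiar example. The symbol of Goncharov's Grassmannian tetralogarithm [21] is the antisymmetrization of $\langle1234\rangle\otimes\langle2345\rangle\otimes\langle3456\rangle\otimes\langle4567\rangle$ over eight points. It is $\mathcal A$-adjacent and contains (5.1).

## 6 Conclusion

We have used the Sklyanin bracket as a generator of flows to obtain constraints on entries that are not neighbors. The triplet rule holds in every cluster adjacent symbol. Together with the first- and last-entry conditions, it leads to mutation adjacency of the one- and two-loop MHV amplitudes at every multiplicity. General cluster adjacent symbols need not be $\mathcal X$-adjacent.

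Two questions remain open. First, we have not decided whether the spectator twistor can be removed at $n=6,10,14,18$. Second, our counterexamples are not required to have physical first entries, so they do not determine whether amplitudes stay $\mathcal X$-adjacent beyond two loops. The word (5.2) gives a direct test: if it occurs in five consecutive entries of the three-loop six-particle symbol, that amplitude is not $\mathcal X$-adjacent on $\mathrm{Gr}(4,6)$.

## A Even Multiplicities

Let $n\equiv2\pmod4$ with $n\ge22$, and let $T$ be the symbol of $\mathcal E_n^{(2)}$. Define
$$\varepsilon(\ell)=\sum_i(-1)^i\deg_{Z_i}\ell ,$$
and call $\ell$ *balanced* if $\varepsilon(\ell)=0$. The degrees of the frozen coordinates span all balanced degrees. The proof of Proposition 3 therefore applies on $\mathrm{Gr}(4,n)$ once $T$ is written as a sum of path words with balanced letters. First entries and $\mathcal X$-coordinates are already balanced.

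For even $p$, let $s_p=\langle p{-}3\,p{-}2\,p{-}1\,p{+}1\rangle$. These $n/2$ coordinates are pairwise weakly separated and have $\varepsilon(s_p)=-2$. Hence $\pi_p(\ell)=\ell+\tfrac12\varepsilon(\ell)\,s_p$ is balanced for every $\ell$.

In (4.2) for $\langle J\rangle=s_p$, we may take the only charged coordinate to be $y_{p+1,p}$. So any letter that is invariant under $Z_p\to Z_p+uZ_{p+1}$ is compatible with $s_p$. The two-loop alphabet [3, 19] consists of the factors of
$$\langle i\,i{+}1\,j\,k\rangle,\qquad\langle i\,i{+}1\,\bar j\cap\bar k\rangle,\qquad\langle i(i{-}1\,i{+}1)(j\,j{+}1)(k\,k{+}1)\rangle .$$
These are invariant unless $p$ lies in $\{i{+}1,j,k\}$, $\{i{+}1,j{+}1,k{+}1\}$ or $\{i,i{+}1,j{+}1,k{+}1\}$, respectively. Each letter thus excludes at most three even values of $p$. A first or last entry excludes at most two.

Each path word in the proof of Theorem 5 is determined by its first entry, its last entry, and at most two other letters of the alphabet. By Lemma 2(ii), an $s_p$ compatible with these letters is also compatible with the supports of the $\mathcal X$-coordinates in the word. At most $2+3+3+2=10<n/2$ values of $p$ are excluded. So for each word, some $s_p$ can be included in all of its clusters.

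We now make three rounds of subtractions. Each removes path words with balanced letters, so the remainder always lies in $(\ker\varepsilon)^{\otimes4}$.

**First round.** From each path word subtract its image under $\pi_p^{\otimes4}$, with $p$ chosen as above. In every remaining word, at least one slot holds $s_p$, and the other slots form a shorter path word compatible with $s_p$. The remainder is therefore a combination of words of two types:

1. words in pairwise compatible $\mathcal A$-coordinates that include some $s_p$;
2. words obtained from $a\otimes x_{ac}\otimes c$ by inserting, in a slot $j\in\{2,3,4\}$, a combination $m$ of $s_p$'s that are compatible with $a$ and $c$.

**Second round.** Collect the words of the second type that have given $a$, $c$ and $j$. Apply $\varepsilon$ to slot $j$ of the remainder, and extract the terms that begin with $a$ and end with $c$. No other word contributes: either its slot $j$ holds an $\mathcal X$-coordinate, or its surviving letters are pairwise compatible, or its end letters are different. Hence $\varepsilon(m)=0$.

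Replacing $c$ by $\pi_p(c)$, for any $s_p$ occurring in $m$, gives a path word with balanced letters. Subtracting these words leaves only words of the first type.

**Third round.** Consider the words with the largest number of letters outside $\{s_p\}$. Group them according to these letters and their positions. Within a group, the other slots carry a tensor in $s_p$'s compatible with these letters. By maximality, $\varepsilon$ annihilates each slot of this tensor.

Applying $\pi_p$ to the fixed letters, for any $s_p$ occurring in the group, gives a sum of balanced words lying in a single cluster. Subtracting these sums for all groups leaves words of the first type with fewer letters outside $\{s_p\}$. The process therefore terminates.

At one loop, the same argument applies with the second round omitted.

## References

[1] J. Golden, A. B. Goncharov, M. Spradlin, C. Vergu and A. Volovich, *Motivic amplitudes and cluster coordinates*, arXiv:1305.1617.

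[2] J. Drummond, J. Foster and Ö. Gürdoğan, *Cluster adjacency properties of scattering amplitudes*, arXiv:1710.10953.

[3] J. Golden, A. J. McLeod, M. Spradlin and A. Volovich, *The Sklyanin bracket and cluster adjacency at all multiplicity*, arXiv:1902.11286.

[4] P. Cao, *F-invariant in cluster algebras*, arXiv:2306.11438.

[5] J. Mago, A. Schreiber, M. Spradlin and A. Volovich, *Yangian invariants and cluster adjacency in $\mathcal N=4$ Yang-Mills*, arXiv:1906.10682.

[6] A.-K. Angelopoulou, R. Britto and M. Parisi, *Landau and cluster structures of one-loop amplitudes in $\mathcal N=4$ SYM in dimensional regularization*, arXiv:2609.05716.

[7] *All-multiplicity symbol bootstrap in planar $\mathcal N=4$ SYM at $k+L=3$*, arXiv:2612.26731.

[8] J. Golden and A. J. McLeod, *Cluster algebras and the subalgebra constructibility of the seven-particle remainder function*, arXiv:1810.12181.

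[9] J. Drummond, J. Foster and Ö. Gürdoğan, *Cluster adjacency beyond MHV*, arXiv:1810.08149.

[10] J. Drummond, J. Foster, Ö. Gürdoğan and G. Papathanasiou, *Cluster adjacency and the four-loop NMHV heptagon*, arXiv:1812.04640.

[11] L. Bossinger, J. Drummond, R. Glew, Ö. Gürdoğan and R. Wright, *Singularities of massless scattering and cluster algebras*, arXiv:2507.01015.

[12] J. Scott, *Grassmannians and cluster algebras*, Proc. London Math. Soc. **92** (2006) 345.

[13] C. Geiss, B. Leclerc and J. Schröer, *Factorial cluster algebras*, Doc. Math. **18** (2013) 249.

[14] K. Lee and R. Schiffler, *Positivity for cluster algebras*, Ann. of Math. **182** (2015) 73.

[15] P. Cao and F. Li, *The enough g-pairs property and denominator vectors of cluster algebras*, arXiv:1803.05281.

[16] S. Oh, A. Postnikov and D. E. Speyer, *Weak separation and plabic graphs*, arXiv:1109.4434.

[17] M. Gekhtman, M. Shapiro and A. Vainshtein, *Cluster algebras and Poisson geometry*, arXiv:math/0208033.

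[18] P. Cao, B. Keller and F. Qin, *The valuation pairing on an upper cluster algebra*, arXiv:2204.09576.

[19] S. Caron-Huot, *Superconformal symmetry and two-loop amplitudes in planar $\mathcal N=4$ super Yang-Mills*, arXiv:1105.5606.

[20] K. Aomoto and M. Kita, *Theory of Hypergeometric Functions*, Springer (2011).

[21] A. B. Goncharov, *A simple construction of Grassmannian polylogarithms*, arXiv:0908.2238.
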